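# Sharp comparison of the massless Coulomb–Dirac operator with $\sqrt{-\Delta}$, and eigenvalue bounds up to critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D^\nu$ be the massless Coulomb–Dirac operator in dimension $d\ge2$. We find in closed form the best constants in $C^-_\nu\sqrt{-\Delta}\le|D^\nu|\le C^+_\nu\sqrt{-\Delta}$. At critical coupling we prove a lower bound that loses only a squared logarithm, again with the best constant. For the positively projected operator we determine the exact order of the Cwikel–Lieb–Rozenblum (CLR) and Lieb–Thirring constants. We also prove a CLR bound at critical coupling, with the optimal power of a logarithmic weight.

## 1. Introduction

Let $d\ge2$, let $\alpha_1,\dots,\alpha_d$ be Hermitian $m\times m$ Dirac matrices, and put
$$\kappa=\tfrac{d-1}2,\qquad 0\le\nu\le\kappa,\qquad \beta=\sqrt{\kappa^2-\nu^2},\qquad |p|=\sqrt{-\Delta}.$$
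Let $D^\nu$ be the distinguished self-adjoint realisation of $-i\alpha\cdot\nabla-\nu/|x|$ in $L^2(\mathbb R^d,\mathbb C^m)$, recalled in Section 2. Graphene with a Coulomb impurity is the case $d=m=2$. Operator inequalities and expectation values are meant in the form sense.

Let $P_+=1_{[0,\infty)}(D^\nu)$ and let $V\ge0$ be a matrix potential. For $E\ge0$, let $\mathcal N(E,V)$ be the maximal dimension of a subspace of $P_+\operatorname{dom}|D^\nu|^{1/2}$ on which $|D^\nu|+E-V$ is negative definite. This counts the eigenvalues of $P_+(D^\nu-V)P_+$ below $-E$. Let $C^{\rm LT}_{\nu,\gamma}$ be the best constant in
$$\gamma\int_0^\infty E^{\gamma-1}\mathcal N(E,V)\,dE\le C^{\rm LT}_{\nu,\gamma}\int\operatorname{tr}V^{d+\gamma}dx .$$
The left side is the sum of the $\gamma$-th powers of the moduli of the negative eigenvalues. For $\gamma=0$ it means $\mathcal N(0,V)$.

### Previous results

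Morozov and Müller proved, for $d=2$ in [1] and for $d=3$ in [2], that
$$|D^\nu|\ge C_\nu|p|\quad(\nu<\kappa),\qquad |D^\kappa|\ge K_\lambda l^{\lambda-1}|p|^\lambda-l^{-1}\quad(0\le\lambda<1,\ l>0)\tag{1}$$
with positive constants. For $d=2$ these are not given in closed form. For $d=3$ they obtained
$$C_\nu=\Big(1-\frac{\pi\beta}2\cot\frac{\pi\beta}2\Big)\frac{\sqrt{9+4\nu^2}-4\nu}{3\,(1-2\beta\cot(\pi\beta/2))}.\tag{2}$$
This improves on [3, 4] and is the best constant I know of in the literature. The second inequality in (1) is modelled on scalar inequalities in [5, 6].

From (1) they deduced $C^{\rm LT}_{\nu,\gamma}<\infty$ for $(\nu,\gamma)\ne(\kappa,0)$. At $(\kappa,0)$ the bound fails because of a virtual level [2, 7]. For scalar Hardy operators, CLR bounds with logarithmic weights were proved by Duong, Frank, Le, Nam and Nguyen [8]. Their proof in the fractional case uses the Beurling–Deny conditions and does not cover $|D^\nu|$.

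### New results

Define
$$v_x(s)=\frac12\left|\frac{\Gamma(\frac{x+is}2)}{\Gamma(\frac{x+1+is}2)}\right|^2,\qquad e^{\theta_\nu}=\kappa\, v_\beta(\nu),$$
$$T_\nu=\cosh\theta_\nu\cosh\theta_0-\frac\beta\kappa\sinh\theta_\nu\sinh\theta_0,\qquad C^\pm_\nu=T_\nu\pm\sqrt{T_\nu^2-\beta^2/\kappa^2}.$$

**Theorem 1.** For all $d\ge2$ and $0\le\nu\le\kappa$,
$$C_\nu^-\,|p|\le|D^\nu|\le C^+_\nu\,|p|,$$
and both constants are optimal.

For $d=3$ the leading asymptotics, with rounded coefficients, compare as follows.

| | $\nu\to0$ | $\nu\to1$ |
|---|---|---|
| previous constant (2) | $1-1.333\,\nu$ | $0.396\,\beta^2$ |
| optimal constant $C^-_\nu$ | $1-1.104\,\nu$ | $0.451\,\beta^2$ |

At $\nu=\kappa$ the reflection formula gives $e^{\theta_\kappa}=\coth(\pi\kappa/2)$. Hence $C^-_\kappa=0$ and $C_\kappa^+=2\coth(\pi\kappa)\cosh\theta_0$. Put
$$c_*=\frac1{4\kappa^2C^+_\kappa}=\frac{\tanh(\pi\kappa)}{8\kappa^2\cosh\theta_0}.$$
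Then $c_*\approx0.3467$ for $d=2$ and $c_*\approx0.1128$ for $d=3$.

**Theorem 2.** (a) There is $B<\infty$ such that, for all $l>0$,
$$|D^\kappa|\ge c_*\frac{|p|}{\ln^2(e+l|p|)}-\frac Bl .$$
If $c_*$ is replaced by a larger number, this fails for every $B$.

(b) The best constant in (1) satisfies $K_\lambda/(1-\lambda)^2\to c_*\,j_{0,1}^2$ as $\lambda\uparrow1$. Here $j_{0,1}$ is the first positive zero of the Bessel function $J_0$.

**Theorem 3.** There is $C=C(d,m)$ with the following properties.

(a) If $0\le\nu\le\kappa$, $0\le\gamma\le1$ and $\beta+\gamma>0$, then
$$C^{-1}(\beta+\gamma)^{1-2d}\le C^{\rm LT}_{\nu,\gamma}\le C(\beta+\gamma)^{1-2d}.$$

(b) If $0\le\nu\le\kappa$ and $R>0$, then
$$\mathcal N(0,V)\le m+C\int\operatorname{tr}V(x)^d\,\big(1+\big|\ln(|x|/R)\big|\big)^{2d-1}dx.$$
For $\nu=\kappa$, neither the term $m$ nor the exponent $2d-1$ can be lowered.

The constants in [1, 2] grow at least like $\beta^{-2d}$ for $\gamma=0$, and like $\gamma^{-2d}$ for $\beta=0$, even if the optimal constants are inserted in (1). We determine the order of $C^{\rm LT}_{\nu,\gamma}$, but not its exact value.

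**Method.** The earlier proofs estimate $(D^\nu)^2$ and take square roots. We instead compute $\operatorname{sgn}D^\nu$ in the lowest partial waves, and hence the $2\times2$ Mellin symbol of $|D^\nu|$. The use of the Mellin transform goes back to Herbst [9]. The sign is implicit in the spectral representations of [7, 10], but we derive the formula we need directly. The key step is Lemma 6: the trace of the symbol, relative to the free symbol, is the Fourier transform of a positive measure.

## 2. Partial waves

Let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
These matrices anticommute, and $\Omega^2=-1$, $\sigma_1\Omega=\sigma_3$, $\Omega\sigma_3=\sigma_1$, $\sigma_1\sigma_3=\Omega$.

We recall some standard facts [1, 7, 10]. The operator $D^\nu$ is an orthogonal sum of operators in $L^2(\mathbb R_+,\mathbb C^2)$ given by
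$$\mathcal D_k=\Omega\partial_r-\frac{\nu+k\sigma_1}r,\qquad k\in\kappa+\mathbb N_0 .$$
The value $k=\kappa$ occurs $m$ times. In these *lowest channels* the two components multiply spherical harmonics of degrees $0$ and $1$.

For $k\ge\kappa+1$ the space $C_c^\infty=C_c^\infty((0,\infty),\mathbb C^2)$ is an operator core. In a lowest channel the operator, which we call $A_\nu$, is the closure of $\mathcal D_\kappa$ on
$$C_c^\infty+\mathbb C\psi_\nu,\qquad\psi_\nu=r^\beta e^{-r}(\kappa+\beta,-\nu)^{T}.$$
Both $\psi_\nu$ and $A_\nu\psi_\nu=-\Omega\psi_\nu$ are continuous in $\nu$. Thus $A_\nu$ and $D^\nu$ are strong resolvent continuous on $[0,\kappa]$.

**Higher channels.** Here the usual square root argument, as in [3], suffices. For $k\ge\kappa+1$ and $f\in C_c^\infty$, Hardy's inequality gives
$$\|(\Omega\partial_r-k\sigma_1/r)f\|\ge(k-\tfrac12)\|f/r\|\ge\tfrac d2\|f/r\|.$$
The triangle inequality and operator monotonicity of the square root yield
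$$(1-2\nu/d)|p|\le|D^\nu|\le(1+2\nu/d)|p|\qquad\text{in the higher channels.}\tag{3}$$
Note that $1-2\nu/d\ge1/d$.

**Lowest channels.** We call $u(t)=f(e^t)$ the *profile* of $f$, and write $\hat u$ for its unitary Fourier transform. Then $\|f\|^2=\int|u|^2e^tdt$ and $\|r^{-1/2}f\|^2=\int|u|^2dt$. The profile of $\mathcal D_\kappa f$ is $e^{-t}M(\partial_t)u$, where
$$M(z)=-\nu-\kappa\sigma_1+z\Omega,\qquad\det M(z)=z^2-\beta^2 .$$
For real $s$ the matrix $M(is)$ is Hermitian, with eigenvalues $-\nu\pm\sqrt{\kappa^2+s^2}$.

For $\nu<\kappa$ we have the familiar description
$$\operatorname{dom}A_\nu=\{f\in L^2:\ \mathcal D_\kappa f\in L^2,\ r^{-1/2}f\in L^2\}.\tag{4}$$
To see "$\subset$", apply $(\kappa-\nu)\|u\|\le\|M(\partial_t)u\|$ to elements of the core, cut off smoothly at $r\sim1$. Conversely, $\mathcal D_\kappa$ is symmetric on the right side of (4). Indeed, the boundary term $\langle f(r),\Omega g(r)\rangle$ has limits at $0$ and $\infty$, and they vanish because it is integrable against $dr/r$. Self-adjointness of $A_\nu$ gives equality.

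## 3. The symbol of the modulus

In this section $0\le\nu<\kappa$. Define
$$h(t)=\frac\kappa\pi\sum_{j\ge0}\frac{|\Gamma(\beta+j+i\nu)|^2}{j!\,\Gamma(2\beta+j+1)}\,w^{\beta+j},\qquad w=\cosh^{-2}(t/2).\tag{5}$$
The coefficients are positive and $O(j^{-2})$. So $h$ is continuous, positive, even and decreasing in $|t|$. Both $h$ and $h'$ are $O(e^{-\beta|t|})$ at infinity. Gauss's summation formula gives $h(0)=1/(\pi\kappa)$.

With $\vartheta=w\partial_w=-\coth(t/2)\partial_t$, the recursion for the coefficients reads $(\vartheta^2-\beta^2)h=w(\vartheta^2+\nu^2)h$. Equivalently, for $t\neq0$,
$$\big(\coth(t/2)\,h'\big)'=\big(\kappa^2\coth(t/2)-\nu^2\tanh(t/2)\big)h.\tag{6}$$
Integrating gives $h'=O(|t\ln|t||)$ near $0$, so $h\in C^1(\mathbb R)$. Using (6) again, the even function $\coth(t/2)h'$ equals $2\kappa^2h(0)\ln|t|$ plus a Lipschitz function near $0$. Therefore (6) holds on $\mathbb R$ in the sense of distributions, with a principal value on the right.

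Write $\mathcal L[g](z)=\int_{\mathbb R}g(t)e^{-zt}dt$, and set
$$\Sigma(t)=\frac{h'(t)}{e^t-1}\,\sigma_1-\mathrm{p.v.}\frac{\kappa h(t)}{e^t-1}\,\Omega-\frac{\nu h(t)}{e^t+1}\,\sigma_3,$$
$$H=\mathcal L[h],\qquad S=\mathcal L[\Sigma]=a\sigma_1+b\,\Omega+c\,\sigma_3,\qquad N=MS .$$
We add the subscript $\nu$ when needed. The subscript $0$ refers to $\nu=0$.

The function $H$ is analytic for $|\operatorname{Re}z|<\beta$. The function $S$ is analytic in
$$\Pi=\{-1-\beta<\operatorname{Re}z<\beta\}$$
and bounded on closed substrips. The only non-integrable singularity of $\Sigma$ is $-\Omega/(\pi t)$. By the Riemann–Lebesgue lemma,
$$S(z)\to\pm i\Omega\quad\text{as }\operatorname{Im}z\to\pm\infty,\quad\text{uniformly on closed substrips.}\tag{7}$$

Write $\tilde F(z)=F(z-1)$. We use twice the following consequence of Liouville's theorem, obtained by periodic extension.

**(P)** *If $F$ is analytic in $\Pi$, bounded on closed substrips, and $F=\tilde F$ for $|\operatorname{Re}z|<\beta$, then $F$ is constant.*

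**Proposition 4.** We have $S^2=1$, and $N=MS=\tilde SM$ for $|\operatorname{Re}z|<\beta$. For real $s$ the matrix $N(is)$ is positive definite, with determinant $s^2+\beta^2$. The space $C_c^\infty$ is a form core for $|A_\nu|$, and on it
$$\langle f,|A_\nu|f\rangle=\int\langle\hat u(s),N(is)\hat u(s)\rangle\,ds.\tag{8}$$

*Proof. Step 1: algebra.* The shift $z\mapsto z-1$ multiplies kernels by $e^t$. So the definitions and (6) give
$$a-\tilde a=-zH,\qquad b-\tilde b=\kappa H,\qquad c+\tilde c=-\nu H,$$
$$z(a+\tilde a)+\kappa(b+\tilde b)+\nu(c-\tilde c)=0 .$$
Multiplying out, we find
$$MS=-(\kappa a+zb)+(zc-\nu a)\sigma_1-(\nu b+\kappa c)\Omega-(\nu c+\kappa b+za)\sigma_3,\tag{9}$$
$$\tilde SM=-(\kappa\tilde a+z\tilde b)-(z\tilde c+\nu\tilde a)\sigma_1-(\nu\tilde b-\kappa\tilde c)\Omega-(\nu\tilde c-\kappa\tilde b-z\tilde a)\sigma_3 .$$
The four relations show that these expressions agree. Averaging them shows that
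$$\text{the $\sigma_3$-coefficient of $N$ is }\tfrac12(z^2-\beta^2)H.\tag{10}$$

The matrix $S^2=a^2-b^2+c^2$ is scalar, and $MS^2=\tilde S^2M$. By (P) and (7), $S^2=1$. As $S$ is traceless, $\det S=-1$ and $\det N=\beta^2-z^2$.

We also have $\Sigma(-t)^T=e^t\Sigma(t)$, so $S(is)^*=\tilde S(is)$. Hence $N(is)$ is Hermitian. Its determinant never vanishes, and $N(is)/|s|\to1$ as $|s|\to\infty$ by (7). By continuity it is positive definite for all $s$.

*Step 2: commutation.* Let $\mathcal S$ act on profiles by convolution with $\Sigma$. Since $S$ is bounded on the lines $\operatorname{Re}z=-\frac12$ and $\operatorname{Re}z=0$, the operator $\mathcal S$ is bounded on $L^2(dr)$ and on $L^2(dr/r)$. By Step 1 it is self-adjoint on $L^2(dr)$, and $\mathcal S^2=1$.

For $\varphi\in C_c^\infty$ the identity $MS=\tilde SM$ says that $\mathcal D_\kappa\mathcal S\varphi=\mathcal S\mathcal D_\kappa\varphi$. Thus $\mathcal S\varphi\in\operatorname{dom}A_\nu$ by (4). For $f\in\operatorname{dom}A_\nu$ it follows that
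$$\langle\mathcal Sf,\mathcal D_\kappa\varphi\rangle=\langle f,A_\nu\mathcal S\varphi\rangle=\langle\mathcal SA_\nu f,\varphi\rangle .$$
By (4) again, $\mathcal Sf\in\operatorname{dom}A_\nu$ and $A_\nu\mathcal Sf=\mathcal SA_\nu f$. So $\mathcal SA_\nu$ is self-adjoint, with square $A_\nu^2$.

*Step 3: positivity.* The functions $f\in\operatorname{dom}A_\nu$ that vanish for large $r$ form a core. Their profiles lie in $H^1(\mathbb R)$ by (4). For such $f$,
$$\langle\mathcal Sf,A_\nu f\rangle=\int\langle S(is)\hat u,M(is)\hat u\rangle\,ds=\int\langle\hat u,N(is)\hat u\rangle\,ds\ge0 .$$
Hence $\mathcal SA_\nu=|A_\nu|$, and (8) follows. These profiles are $H^1$-limits of test functions with supports uniformly bounded above, and $\|N(is)\|\le C(1+|s|)$. So $C_c^\infty$ is a form core. ∎

**Lemma 5.** We have $N_0(is)=\operatorname{diag}\big(v_\kappa(s)^{-1},v_{\kappa+1}(s)^{-1}\big)$ and
$$N_\nu(0)=\cosh\theta_\nu\,(\kappa+\nu\sigma_1)-\beta\sinh\theta_\nu\,\sigma_3 .$$
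In particular, $\operatorname{tr}\big(N_0(0)^{-1}N_\nu(0)\big)=2T_\nu$.

*Proof.* We transform (5) term by term, using
$$\int e^{-ist}\cosh^{-2x}(t/2)\,dt=4^x|\Gamma(x+is)|^2/\Gamma(2x).$$
This gives $H(is)=\kappa\,\Phi_\beta(\nu,s)$, where
$$\Phi_\beta(\nu,s)=\frac1\pi\sum_{j\ge0}\frac{4^{\beta+j}\,|\Gamma(\beta+j+i\nu)|^2\,|\Gamma(\beta+j+is)|^2}{j!\,\Gamma(2\beta+j+1)\,\Gamma(2\beta+2j)} .$$
This expression is symmetric in $\nu$ and $s$. So the value at $s=0$ can be read off from the case $\nu=0$, with $\kappa$ replaced by $\beta$.

For $x>0$ consider the Legendre function
$$q_x(t)=Q_{x-1}(\cosh t)=\int_{|t|}^\infty\frac{e^{-(x-1/2)y}\,dy}{\sqrt{2\cosh y-2\cosh t}} .$$
The substitution $y=2\tau+|t|$ shows that $q_x$ is twice the autocorrelation of $e^{-x\tau}(1-e^{-2\tau})^{-1/2}1_{\tau>0}$. Euler's beta integral then gives $\mathcal L[q_x](is)=\pi v_x(s)$.

By the Legendre recurrence relations, $g_\pm=q_x\pm q_{x+1}$ satisfy
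$$g_-'=-x\tanh(t/2)\,g_+,\qquad g_+'=-x\coth(t/2)\,g_- .$$
So $g_-$ solves (6) with $(\kappa,\nu)$ replaced by $(x,0)$. It decays at infinity, and $g_-(0)=1/x$. The exponents of the equation at $w=0$ are $\pm x$, so the decaying solution is unique up to a factor. Hence $g_-/\pi$ is the function (5) for these parameters, and
$$x\,\Phi_x(0,s)=v_x(s)-v_{x+1}(s).$$
We also have $v_x(s)v_{x+1}(s)=(x^2+s^2)^{-1}$.

For $\nu=0$ we have $c=0$, so $N_0$ is diagonal by (9). Positivity, the determinant, (10) and $H_0(is)=v_\kappa(s)-v_{\kappa+1}(s)$ now determine $N_0(is)$.

For general $\nu$ we have $\kappa^2v_\beta(\nu)v_{\beta+1}(\nu)=1$, and therefore
$$H(0)=\kappa\,\Phi_\beta(0,\nu)=\frac\kappa\beta\big(v_\beta(\nu)-v_{\beta+1}(\nu)\big)=\frac{2\sinh\theta_\nu}\beta .$$
The matrix $N(0)$ is real and Hermitian, so it has no $\Omega$-component. By (9) and (10),
$$N(0)=-a(0)(\kappa+\nu\sigma_1)-\beta\sinh\theta_\nu\,\sigma_3 .$$
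Positivity and $\det N(0)=\beta^2$ force $-a(0)=\cosh\theta_\nu$. ∎

## 4. Proof of Theorem 1

**Lemma 6.** Let $0<\nu<\kappa$ and $Y=\operatorname{tr}(N_0^{-1}N)$. Then $Y=2+\mathcal L[\rho]$ with an integrable function $\rho\ge0$. Consequently $Y(is)\le Y(0)=2T_\nu$ for all real $s$.

*Proof.* Let $|\operatorname{Re}z|<\beta$. The matrix $N_0^{-1}=S_0M_0^{-1}=M_0^{-1}\tilde S_0$ is diagonal. By (10), its $\sigma_3$-coefficient is $H_0/2$.

Put $X=\operatorname{tr}(S_0S)$, which is analytic in $\Pi$. The two formulas $N=(M_0-\nu)S=\tilde S(M_0-\nu)$ give
$$Y=X-\nu H_0c=\tilde X-\nu H_0\tilde c.\tag{11}$$
Therefore
$$X-\tilde X=\nu H_0(c-\tilde c)=\nu^2\mathcal L[q],\qquad q=h_0*\big(h\tanh(\cdot/2)\big).$$
The function $q$ is odd, $C^1$ and $O(e^{-\beta|t|})$. So $\xi=\nu^2q/(1-e^t)$ is bounded near $0$, and $\mathcal L[\xi]$ is analytic in $\Pi$. The difference $X-\mathcal L[\xi]$ satisfies the hypotheses of (P). It tends to $2$ at infinity by (7), so $X=2+\mathcal L[\xi]$.

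Inserting this into (11) gives $Y=2+\mathcal L[\rho]$, where $\rho$ is the integrable function
$$\rho(t)=\nu^2\int h_0(t-\tau)h(\tau)\Big[\frac{\tanh(\tau/2)}{1-e^t}+\frac1{e^\tau+1}\Big]d\tau .$$
The bracket equals
$$\frac{\sinh((t-\tau)/2)}{2\sinh(t/2)\cosh(\tau/2)}.$$
With $g=h/\cosh(\cdot/2)$ we obtain
$$\rho(t)=\frac{\nu^2}{2\sinh(t/2)}\int_0^\infty h_0(y)\sinh(y/2)\,\big[g(t-y)-g(t+y)\big]\,dy .$$
The function $g$ is even and decreasing on $[0,\infty)$. So the last bracket has the sign of $t$, and $\rho\ge0$. ∎

**The case $\nu<\kappa$.** The case $\nu=0$ is trivial, so let $\nu>0$. Let $0<\mu_-(s)\le\mu_+(s)$ be the eigenvalues of $N_0^{-1/2}NN_0^{-1/2}$ at $z=is$. By Lemma 6 and Proposition 4,
$$\mu_++\mu_-\le2T_\nu,\qquad\mu_+\mu_-=\frac{s^2+\beta^2}{s^2+\kappa^2}\ge\frac{\beta^2}{\kappa^2},$$
with equality at $s=0$. The larger of two positive numbers is increasing in their sum and decreasing in their product. Hence
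$$\mu_+(s)\le C_\nu^+,\qquad\mu_-(s)\ge\frac1{C^+_\nu}\,\frac{s^2+\beta^2}{s^2+\kappa^2}\ge C^-_\nu,\qquad\mu_\pm(0)=C^\pm_\nu.\tag{12}$$
Together with (8), this proves both inequalities in the lowest channels.

For optimality take $u(t)=\chi(t/L)\,\zeta$, with a test function $\chi$ and $\zeta\in\mathbb C^2$. As $L\to\infty$,
$$\frac{\langle f,|A_\nu|f\rangle}{\langle f,|A_0|f\rangle}\to\frac{\langle\zeta,N(0)\zeta\rangle}{\langle\zeta,N_0(0)\zeta\rangle}.$$
The extreme values of the right side are $C_\nu^\pm$.

Finally, $T_\nu\ge1$ gives $C^+_\nu\ge1+\nu/\kappa$ and $C^-_\nu\le1-\nu/\kappa$. Since $2/d<1/\kappa$, (3) covers the higher channels.

**The case $\nu=\kappa$.** The coefficients in (5) are continuous in $\nu\in[\kappa/2,\kappa]$ and uniformly $O(j^{-2})$. The estimates near $t=0$ that follow (6) are uniform in this range too. Uniformly in $\nu$ we have $\Sigma(t)=O(e^{-t})$ for $t\ge1$, and
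$$\Sigma(t)=e^{\beta t}B_\nu+O(e^t)\qquad\text{for }t\le-1 .$$
Here $B_\nu$ is a scalar multiple of $-\beta\sigma_1+\kappa\Omega-\nu\sigma_3$ and is continuous in $\nu$.

The multiplication rule (9) gives $M(\beta)B_\nu=0$, so $M(z)B_\nu=(z-\beta)\Omega B_\nu$. Hence
$$N_\nu(z)=-\Omega B_\nu+M(z)\,\mathcal L\big[\Sigma-e^{\beta t}1_{t<0}B_\nu\big](z).$$
By dominated convergence, the right side converges as $\nu\uparrow\kappa$ to a function $N_\kappa$ that is analytic for $|\operatorname{Re}z|<1$. The formula for $\mu_+\mu_-$ and the relations (12) persist in the limit.

For $f\in C_c^\infty$, the spectral measures of $A_\nu$ in the state $f$ converge weakly and have bounded second moments. Thus $\langle f,|A_\nu|f\rangle\to\langle f,|A_\kappa|f\rangle$. Since $0\le N_\nu\le C_\nu^+N_0$ on the imaginary axis, (8) holds on $C_c^\infty$ for $\nu=\kappa$ as well.

As $C_c^\infty$ is a form core for $|A_0|$, the upper bound follows. The lower bound is trivial because $C^-_\kappa=0$. Optimality and the higher channels are treated as before. ∎

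## 5. Proof of Theorem 2

By scaling we may take $l=1$. In a lowest channel define the momentum profile
$$\phi_j(\tau)=p\int_0^\infty\sqrt{pr}\,J_{\kappa+j-3/2}(pr)f_j(r)\,dr,\qquad p=e^\tau,\quad j=1,2 .$$
The Hankel transform diagonalises $|p|$, so
$$\langle f,F(|p|)f\rangle=\int e^{-\tau}F(e^\tau)|\phi|^2d\tau .$$
The classical Mellin transform of the Bessel function gives $\hat\phi(-s)=G(s)\hat u(s)$. Here $G$ is diagonal, with
$$G_{jj}(s)=2^{1/2+is}\,\frac{\Gamma((\kappa+j+is)/2)}{\Gamma((\kappa+j-1-is)/2)},\qquad G^*G=N_0(is).$$
So $Z_\nu=(G^*)^{-1}N_\nu G^{-1}$ is smooth, bounded and Hermitian, with eigenvalues $\mu_\pm$. By (8) and density, for all $\nu\le\kappa$ and $f\in\operatorname{dom}|A_0|^{1/2}$,
$$\langle f,|A_\nu|f\rangle=\int\langle\hat\phi(-s),Z_\nu(s)\hat\phi(-s)\rangle\,ds.\tag{13}$$

**Lemma 7.** Let $0<\Psi\in C^2(\mathbb R)$, and assume that $U=-\Psi''/\Psi$ is bounded, with $\inf U>-\kappa^2$. Suppose a function $F\ge0$ and a number $B\ge0$ satisfy
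$$\frac{4\kappa^2c_*\,U(\tau)}{\kappa^2+U(\tau)}+Be^{-\tau}\ge e^{-\tau}F(e^\tau)\qquad\text{for all }\tau.\tag{14}$$
Then $|A_\kappa|+B\ge F(|A_0|)$.

*Proof.* The ground state substitution gives $-\partial_\tau^2\ge U$. Since inversion reverses the order of positive operators,
$$\frac{-\partial_\tau^2}{\kappa^2-\partial_\tau^2}=1-\frac{\kappa^2}{\kappa^2-\partial_\tau^2}\ge\frac U{\kappa^2+U}.$$
By (12), (13) and (14), $(C_\nu^+/C^+_\kappa)|A_\nu|+B\ge F(|A_0|)$ for $\nu<\kappa$. Add $1$, invert, and let $\nu\uparrow\kappa$ using strong resolvent convergence. Inverting again gives the claim. ∎

**Lower bound in (a).** Take $\Psi=(\kappa^{-2}+(\tau-1)^2)^{1/4}$. Then
$$U=\frac{(\tau-1)^2-2\kappa^{-2}}{4(\kappa^{-2}+(\tau-1)^2)^2}\ge-\frac{\kappa^2}2 .$$
As $\tau\to+\infty$, the first term in (14) is $c_*(\tau^{-2}+2\tau^{-3}+O(\tau^{-4}))$. For large $\tau$ this exceeds $c_*/\ln^2(e+e^\tau)$. On the remaining half-line the difference is bounded, and $Be^{-\tau}$ absorbs it for large $B$.

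So Lemma 7 applies with $F(p)=c_*p/\ln^2(e+p)$. In the higher channels we use (3) and the fact that $p/d-F(p)$ is bounded below.

**Lower bound in (b).** Let $\varepsilon=1-\lambda$ and $0<x<j_{0,1}$. Choose a positive $C^2$ function $\Psi_1(y)$ that equals $J_0(xe^{-y/2})$ for $y\ge0$ and is constant for $y\le-1$. Take $\Psi(\tau)=\Psi_1(\varepsilon\tau)$.

Then $U=O(\varepsilon^2)$ uniformly, and $U=\frac14x^2\varepsilon^2e^{-\varepsilon\tau}$ for $\tau\ge0$. For small $\varepsilon$, (14) therefore holds with
$$B=1,\qquad F(p)=Kp^\lambda,\qquad K=c_*x^2\varepsilon^2(1-O(\varepsilon^2)).$$
For $\tau<0$ this is because its left side is at least $\frac12e^{-\tau}$. In the higher channels, $p/d+1\ge Kp^\lambda$ as soon as $K\le1/d$. Letting $x\uparrow j_{0,1}$ gives $\liminf K_\lambda/\varepsilon^2\ge c_*j_{0,1}^2$.

**Optimality.** Let $\nu=\kappa$. Near $s=0$ the eigenvalue $\mu_-$ of $Z_\kappa$ is simple, and
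$$\mu_-(s)=\frac{s^2}{(s^2+\kappa^2)\mu_+(s)}=4c_*s^2+O(|s|^3).$$
Let $\zeta_0+s\zeta_1+O(s^2)$ be a corresponding smooth unit eigenvector. As $Z_\kappa$ is bounded, for all real $s$ we have
$$\langle\zeta_0+s\zeta_1,Z_\kappa(s)(\zeta_0+s\zeta_1)\rangle\le4c_*s^2+C|s|^3 .$$

Take a real $\chi\in C_c^\infty(0,\infty)$ and put $\chi_L=\chi(\cdot/L)$. Let $f_L$ have momentum profile $\phi=\chi_L\zeta_0+i\chi_L'\zeta_1$. Then $\hat\phi(-s)=\hat\chi_L(-s)(\zeta_0+s\zeta_1)$. As $L\to\infty$, (13) gives
$$L\langle f_L,|A_\kappa|f_L\rangle\le4c_*\int\chi'^2+o(1).$$
Moreover $L\|f_L\|^2\to0$, and
$$L\Big\langle f_L,\frac{|p|}{\ln^2(e+|p|)}f_L\Big\rangle\to\int\frac{\chi^2}{y^2}\,dy,\qquad\frac1L\langle f_L,|p|^{1-1/L}f_L\rangle\to\int e^{-y}\chi^2dy .$$

The infimum of $\int\chi'^2/\int y^{-2}\chi^2$ is the Hardy constant $1/4$. This proves that $c_*$ is optimal in (a).

The infimum of $\int\chi'^2/\int e^{-y}\chi^2$ is $j_{0,1}^2/4$, since the variable $e^{-y/2}$ turns it into the radial Dirichlet problem on the unit disc. Taking $L=1/\varepsilon$ gives $\limsup K_\lambda/\varepsilon^2\le c_*j_{0,1}^2$. ∎

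## 6. Proof of Theorem 3

In this section $C$ denotes constants depending only on $d$ and $m$. We write $n_-(\cdot)$ for the maximal dimension of a subspace on which a form is negative definite. We use three known bounds for scalar potentials $U$:

- **(i)** On $\mathbb R^d$, $n_-(|p|-U)\le C\int U_+^d$ (Daubechies [11]).
- **(ii)** On $\mathbb R$, $n_-(-\partial^2+\beta^2-U)\le C\beta^{1-2d}\int U_+^d$. This follows from the Lieb–Thirring inequality [12] with exponent $d-\frac12$.
- **(iii)** On $\mathbb R$, $n_-(-\partial^2-U)\le1+C_q\int U_+^q|t|^{2q-1}dt$ for $q\ge1$. This is the Bargmann and Glaser–Grosse–Martin–Thirring bound [13, Theorem XIII.9] on each half-line, after imposing a Dirichlet condition at $0$.

We also need the variant
$$n_-(-\partial_y^2+\tfrac12e^y-U)\le C_q\,I,\qquad I=\int U_+^q(1+|y|)^{2q-1}dy.\tag{15}$$
By (iii), it suffices to show that the left side vanishes for small $I$. The form $Q=\int(|u'|^2+\frac12e^y|u|^2)$ controls $|u(0)|^2$. Hence $|u(y)|^2\le C(1+|y|)Q$, and Hardy's inequality gives $\int|u|^2(1+|y|)^{-2}\le CQ$. For $\delta>0$ we have
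$$U_+\le\delta(1+|y|)^{-2}+\delta^{1-q}U_+^q(1+|y|)^{2q-2}.$$
So $\int U|u|^2\le C(\delta+\delta^{1-q}I)Q$. Choosing first $\delta$ and then $I$ small proves (15).

### Reduction to one dimension

The idea of splitting off a one-dimensional problem is standard for Hardy operators; see [8, 14]. Put $W(t)=e^t\int_{S^{d-1}}\|V(e^t\omega)\|\,d\omega$. We claim that
$$n_-(|D^\nu|+E-V)\le C\int(C\|V\|-E)_+^d\,dx+m\,n_-(-\partial_t^2+\beta^2+Ee^t-CW).\tag{16}$$
The left side dominates $\mathcal N(E,V)$.

By monotone convergence we may assume that $V$ is bounded and $E>0$. By the Birman–Schwinger principle and strong resolvent convergence, the left side is then lower semicontinuous in $\nu$. So we may also assume $\nu<\kappa$.

Let $\psi$ be a finite sum of partial waves with radial parts in $C_c^\infty$. Such functions form a form core. Write $\psi=\psi_1+\psi_2$, where $\psi_2$ lies in the lowest channels and has profiles $u_2=\frac12e^{-|\cdot|}*u$. In those channels
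$$\hat u_2=\frac{\hat u}{1+s^2},\qquad\hat u_1=\frac{s^2\,\hat u}{1+s^2}.$$
Young's inequality gives $\|\psi_2\|\le\frac43\|\psi\|$. By (12) and Lemma 5,
$$N_\nu(is)\ge C^{-1}\frac{s^2+\beta^2}{1+s^2}N_0(is),\qquad N_0(is)\ge C^{-1}.$$
Together with (3), this yields
$$C\langle\psi,(|D^\nu|+E)\psi\rangle\ge\langle\psi_1,(|p|+E)\psi_1\rangle+\sum\int\big(|u_2'|^2+(\beta^2+Ee^t)|u_2|^2\big)dt,\tag{17}$$
where the sum runs over the $m$ lowest channels.

Each $u_2$ has two components, but only one of them is needed. Let
$$e_0=\tfrac1{\sqrt2}(1,-1)^T,\qquad e_1=\tfrac1{\sqrt2}(1,1)^T .$$
For real $s$ we have $N(is)\ge-M(is)$. This follows from $|A_\nu|\ge-A_\nu$ and (8), since $\langle f,A_\nu f\rangle=\int\langle\hat u,M(is)\hat u\rangle ds$. For $\zeta=\zeta^0e_0+\zeta^1e_1$,
$$-\langle\zeta,M(is)\zeta\rangle\ge(\kappa+\nu)|\zeta^1|^2-(\kappa-\nu)|\zeta^0|^2-2|s||\zeta^0||\zeta^1|\ge\tfrac\kappa2|\zeta^1|^2-C(s^2+\beta^2)|\zeta|^2 .$$
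Apply this to $\zeta=\hat u(s)$, and use $N_0(is)\le C(1+|s|)$ and the lower bound on $N_\nu$ above. We obtain
$$\|N_0(is)\|\,|\langle e_1,\hat u_2\rangle|^2\le C\langle\hat u,N_\nu(is)\hat u\rangle .$$
So we may move the $e_1$-components of $\psi_2$ into $\psi_1$. Then (17) remains true with a larger $C$, and each $u_2$ is a scalar function times $e_0$.

Spherical harmonics are bounded, so
$$\langle\psi,V\psi\rangle\le2\int\|V\||\psi_1|^2+C\sum\int W|u_2|^2dt .$$
The map $\psi\mapsto(\psi_1,\psi_2)$ is linear and injective. The variational principle and (i) now give (16).

### Upper bounds

By Hölder's inequality on the sphere,
$$W(t)^{d+\gamma}e^{-\gamma t}\le Ce^{dt}\int_{S^{d-1}}\|V(e^t\omega)\|^{d+\gamma}d\omega.\tag{18}$$
Part (b) follows from (16) with $E=0$, from (iii) with $q=d$ centred at $\ln R$, and from (18).

For (a), the first term in (16) contributes at most $C\int\|V\|^{d+\gamma}$. In the second term we absorb the constant into $W$. By (18) it suffices to bound the contribution of this term by
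$$C\max(\beta,\gamma)^{1-2d}\int W^{d+\gamma}e^{-\gamma t}dt .$$

*Case $\gamma\le\beta$.* Apply (ii) with $U=W-Ee^t$. This settles $\gamma=0$. For $\gamma>0$ use in addition
$$\gamma\int_0^\infty E^{\gamma-1}(W-Ee^t)_+^d\,dE\le W^{d+\gamma}e^{-\gamma t}.$$

*Case $\gamma>\beta$.* Drop $\beta^2$, and write $W=W_1+W_2$ with $W_1=W1_{\{W\ge\gamma^2\}}$. Then
$$n_-(-\partial^2+Ee^t-W)\le\sum_{i=1,2}n_-(-\partial^2+Ee^t-2W_i).$$
Apply (15) with $y=t+\ln E$ and $U=2W_i-\frac12e^y$. Take $q=1$ for $i=1$ and $q=d+1$ for $i=2$. With $\eta=Ee^t$, the $i$-th contribution is at most
$$C\int e^{-\gamma t}W_i^q\,\gamma\int_0^{4W_i}\eta^{\gamma-1}(1+|\ln\eta|)^{2q-1}d\eta\,dt\le C\int e^{-\gamma t}W_i^{q+\gamma}\big(\gamma^{-1}+|\ln W_i|\big)^{2q-1}dt .$$
Where $W_i\ne0$, write $W_i=\gamma^2x$. Then $x\ge1$ for $i=1$ and $x<1$ for $i=2$. In both cases, since $d\ge2$,
$$W_i^q\big(\gamma^{-1}+|\ln W_i|\big)^{2q-1}\le C\gamma\,x^q(1+|\ln x|)^{2q-1}\le C\gamma\,x^d=C\gamma^{1-2d}W_i^d .$$
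This proves the upper bound in (a).

### Lower bounds

We need trial states in the positive spectral subspace. Work in one lowest channel, and write $A=A_\nu$. Let $E>0$ and $f\in C_c^\infty$. Let $V\ge0$ be bounded, scalar, radial, and bounded away from zero on $\operatorname{supp}f$. Put
$$g=P_+(|A|+E)^{-1}(A-iE)f .$$
By the spectral theorem,
$$\mathfrak a:=\langle g,(A+E)g\rangle=\langle g,(A-iE)f\rangle=\Big\langle f,P_+\frac{A^2+E^2}{|A|+E}f\Big\rangle\ge\frac12\langle f,Af\rangle .$$
The Cauchy–Schwarz inequality gives $\mathfrak a^2\le\langle g,Vg\rangle\,\|V^{-1/2}(A-iE)f\|^2$. Therefore
$$\|V^{-1/2}(A-iE)f\|^2<\tfrac12\langle f,Af\rangle\quad\Longrightarrow\quad\langle g,(A+E-V)g\rangle<0.\tag{19}$$

Fix a real $\chi\in C_c^\infty(1,2)$, $\chi\neq0$. Let $L\ge1$ with $\beta L\le\kappa+1$, and put $\chi_L=\chi(\cdot/L)$. Let $f_L$ have profile $u=(\kappa+\nu)\chi_Le_0+\chi_L'e_1$. Then $M(\partial_t)u=(\beta^2\chi_L-\chi_L'')e_0$, so
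$$\langle f_L,Af_L\rangle=(\kappa+\nu)\int(\chi_L'^2+\beta^2\chi_L^2)\,dt\ge\frac1{CL}.$$
Let
$$V_L(x)=\frac{\Lambda}{L^2|x|}\,1_{\{L<\ln|x|<2L\}},\qquad0<E\le e^{-3L}.$$
Then
$$\|V_L^{-1/2}(A-iE)f_L\|^2\le\frac{2L^2}\Lambda\int\big(|M(\partial_t)u|^2+E^2e^{2t}|u|^2\big)dt\le\frac C{\Lambda L}.$$
So we can fix $\Lambda$, depending only on $d$, such that the hypothesis of (19) holds.

For (a), take $L=(\kappa+1)/(\beta+\gamma)$. There is an eigenvalue below $-e^{-3L}$, and $e^{-3L\gamma}\ge e^{-3(\kappa+1)}$. On the other hand, $\int V_L^{d+\gamma}\le CL^{1-2d}$. This proves the lower bound in (a).

For (b), let $\nu=\kappa$, and take $R=1$ by scaling. Let $V=\sum_{j=1}^nV_{2^j}$. The functions $f_{2^j}$ have disjoint supports. So for small $E$ the hypothesis of (19) holds for every nonzero element of their span, and $\mathcal N(0,V)\ge n$. But for $\sigma<2d-1$,
$$\int V^d\big(1+\big|\ln|x|\big|\big)^\sigma dx\le C_\sigma\sum_{j\ge1}2^{j(1-2d+\sigma)},$$
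which is finite and independent of $n$. So the exponent cannot be lowered.

Finally, we use the virtual level theorem of [7]. It implies that $P_+(A_\kappa-V)P_+$ has negative spectrum for every bounded, compactly supported, scalar radial $V\ge0$ with $V\neq0$. Such a potential preserves each of the $m$ lowest channels. Hence $\mathcal N(0,\varepsilon V)\ge m$ for all $\varepsilon>0$, and the term $m$ cannot be lowered. ∎
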